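\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Rat}{\mathrm{Rat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\title{Buried critical points without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gao, Yang and Zeng on geometrically finite maps with buried critical points on the boundaries of hyperbolic components. The pinching and plumbing deformations are replaced by the fact that an algebraic curve has finitely many ends.
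\end{abstract}

\maketitle

\section{Introduction}

For $d\geq2$, write $\Rat_d$ for the space of degree $d$ rational maps of the sphere $\wC$. The \emph{hyperbolic} maps, those whose critical orbits all tend to attracting cycles, form an open set. Its components are the \emph{hyperbolic components}. This note concerns the maps that can occur on their boundaries.

A point of the Julia set $\JJ_f$ is \emph{buried} if no Fatou domain of $f$ has it as a boundary point. The map $f$ is \emph{geometrically finite} if each of its infinite critical orbits tends to an attracting or parabolic cycle. A Fatou domain is \emph{preperiodic} if it is not periodic but one of its iterated images is.

\begin{thm}[Gao--Yang--Zeng \cite{GYZ20}]\label{main}
Suppose that a hyperbolic component $\HH\subseteq\Rat_d$, $d\geq2$, contains a map $R$ such that
\begin{itemize}
\item $\JJ_R$ is a Sierpi\'nski carpet;
\item some critical point of $R$ lies in a preperiodic Fatou domain.
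\end{itemize}
Then some geometrically finite map in $\partial\HH$ has a buried critical point.
\end{thm}

By structural stability \cite{MSS83}, every map in $\HH$ then has a carpet Julia set, so its Fatou domains are Jordan domains with disjoint closures. Quadratic examples can be found in \cite{DFGJ14}.

The proof in \cite{GYZ20} applies the pinching theorem of Cui and Tan \cite{CT18} twice, and their plumbing theorem in between. The plumbed map is then placed on $\partial\HH$ by means of a surgery, Thurston rigidity for subhyperbolic maps, and a convergence theorem for perturbed branched coverings. We use none of these. Apart from textbook material, we quote Milnor's description of the interior of $\HH$, which \cite{GYZ20} also uses, and the local connectivity theorem of Tan and Yin.

We keep the two stages of \cite{GYZ20}: a critical orbit is first moved onto a repelling cycle on the boundary of an attracting domain, and the attracting cycle is then made parabolic. Moving a critical orbit along an invariant curve is the spinning deformation of Pilgrim and Tan \cite{PT04}. They showed, using limits of invariant strips, that a limit of such a deformation, \emph{if one exists}, has the required repelling cycle \cite[Corollary 1.5]{PT04}. The second half of our Step 2 is a direct proof of the case we need. Degenerate limits of rational maps were used to bound hyperbolic components by Epstein \cite{Eps00} and by Nie and Pilgrim \cite{NP19}, and Luo \cite{Luo22} proved a much more general convergence theorem for carpet components through trees of spheres. The invariance of $\partial\HH$ under quasiconformal deformations of its subhyperbolic maps is the main theorem of \cite{GYZ22}; an easy special case appears in Step 3.

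Here is an outline. Critical relations cut out an algebraic surface with two free critical orbits (Step 1), and each of the two stages takes place on an algebraic curve in this surface. We never prove that a prescribed deformation converges. Instead, we use that each stage offers infinitely many choices, while the curve has only finitely many ends. In Step 2 we choose the period of the ray along which the critical orbit is moved. In Step 3 we choose the root of unity to which the multiplier tends. In both cases each end rules out only finitely many choices. In Step 4 we show that the critical point of the limit is buried, by transporting a supposed access to its periodic image back to nearby carpets.

\section{Preliminary}

We use the basic theory in \cite{Mil06} freely. In particular, each cycle of parabolic domains, and each immediate basin of an attracting cycle with nonzero multiplier, contains a critical point with infinite orbit. We write $\D$ for the unit disk, $\D^*=\D\setminus\{0\}$, and $\Pi$ for the right half-plane.

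\subsection{Blaschke models}
Let $R$ be a hyperbolic map with connected Julia set, and let $\HH$ be its hyperbolic component. Let $S$ be the finite set of Fatou domains that meet a critical orbit. Let $\sigma:S\to S$ be the map induced by $R$, and let $d_V$ be the degree of $R$ on $V\in S$. A \emph{model} is a map
\[
S\times\D\to S\times\D,\qquad (V,z)\mapsto(\sigma V,\beta_V(z)),
\]
where $\beta_V$ is a Blaschke product of degree $d_V$, which has a periodic point over each cycle of $\sigma$. Forgetting the markings and normalizations in \cite[Theorem 9.3]{Mil12}, which are finite in number, gives the following statement.

\begin{thm}[Milnor]\label{milnor}
Each model is conformally conjugate to the restriction of some $f\in\HH$ to the union of the Fatou domains that meet its critical orbits. Up to M\"obius conjugacy, a given model arises from only finitely many $f\in\HH$.
\end{thm}

Fix $D\geq2$. For each $\lambda\in\D^*$ there is a unique Blaschke product $b_\lambda$ of degree $D$ such that $b_\lambda(0)=0$, $b_\lambda'(0)=\lambda$, and $b_\lambda$ has a single critical point $c_\lambda$ in $\D$, with $c_\lambda>0$. Indeed, the critical point $c$ and the condition $b(0)=0$ determine $b$ up to a factor of modulus one, and $|b'(0)|=D/(c^{1-D}+c^{3-D}+\dots+c^{D-1})$ increases from $0$ to $1$ as $c$ does.

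\subsection{Periodic arcs and rays}
Let $x$ be a periodic point of a rational map $G$, with no critical point in its cycle. An \emph{arc at $x$} is a simple arc in $\wC\setminus\{x\}$ that ends at $x$; we consider only its germ at this end. The arc $\gamma$ has \emph{period} $q$ if $G^q(\gamma)=\gamma$ and $\gamma,\dots,G^{q-1}(\gamma)$ are disjoint.

\begin{lem}\label{arcs}
Two periodic arcs at $x$ with disjoint orbits have the same period.
\end{lem}
\begin{proof}
The first iterate of $G$ that fixes $x$ permutes those arcs of the two orbits that end at $x$, and it preserves their cyclic order. All cycles of such a permutation have the same length. (Compare \cite[Lemma 18.12]{Mil06}.)
\end{proof}

Let $b=b_\lambda$. On $\partial\D$ this map is expanding and conjugate to $z^D$, so for each $q\geq1$ we can fix a point $\zeta_q\in\partial\D$ of exact period $q$. Its multiplier $L_q$ is real and greater than one. The linearizing map $\ell_q(t)=\lim_j b^{qj}(\zeta_q(1-t/L_q^j))$ is univalent near $0$ and satisfies
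\[
\ell_q(0)=\zeta_q,\qquad \ell_q(\Pi)\subseteq\D,\qquad b^q(\ell_q(t))=\ell_q(L_qt).
\]
The next lemma is the classical landing and stability of periodic rays \cite{DH84}, in the form we need.

\begin{lem}\label{rays}
Let $G$ be a rational map, and let $\phi:\D\to\C$ be univalent with $G\circ\phi=\phi\circ b$. Put $\gamma_q(t)=\phi(\ell_q(t))$ for $t>0$.
\begin{enumerate}
\item The domain $\phi(\D)$ is the immediate basin of $\phi(0)$. As $t\to0$, the ray $\gamma_q$ lands at a repelling or parabolic fixed point $\xi_q$ of $G^q$, and it is an arc of period $q$ there. The cycles of $\xi_1,\xi_2,\dots$ are pairwise disjoint.
\item Let $(G_k,\phi_k)$ be other such pairs, with the same $b$. Suppose that $\xi_q$ is repelling, that $G_k\to G$ uniformly near its cycle, and that $\phi_k\to\phi$ locally uniformly. Then $\phi_k(\ell_q(t_k))\to\xi_q$ for every positive sequence $t_k\to0$. In particular, the landing points of the rays $\phi_k\circ\ell_q$ tend to $\xi_q$.
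\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $G$ has degree at least two and is a proper self-map of $\Omega=\phi(\D)$. Hence $G(\partial\Omega)\subseteq\partial\Omega$, so $\Omega$ is a whole component of the basin of $\phi(0)$.

Write $L=L_q$. By the Schwarz lemma the segments $\gamma_q([t,Lt])$ have bounded hyperbolic length in $\Omega$. They approach $\partial\Omega$ as $t\to0$, so their spherical diameters tend to zero. The accumulation set of the ray is thus a connected set of fixed points of $G^q$, that is, a single point $\xi_q$. It is repelling or parabolic by the snail lemma \cite[\S16]{Mil06}. The curves $b^j\circ\ell_q$, where $q\geq1$ and $0\leq j<q$, end at distinct points of $\partial\D$. So $\gamma_q$ has period $q$, and different rays have disjoint orbits. The last claim now follows from Lemma \ref{arcs}.

(2) Let $\Delta$ be an arbitrarily small disk about $\xi_q$. For large $k$, the branch $g_k$ of $G_k^{-q}$ close to the contracting branch of $G^{-q}$ maps $\Delta$ into itself. Put $\eta_k=\phi_k\circ\ell_q$ and fix a sufficiently small $\tau>0$. Since $\eta_k\to\gamma_q$ uniformly on $[\tau,L\tau]$, for large $k$ we have $\eta_k([\tau,L\tau])\subseteq\Delta$ and $g_k(\eta_k(L\tau))=\eta_k(\tau)$. By induction and uniqueness of lifts, $\eta_k(t/L^j)=g_k^j(\eta_k(t))\in\Delta$ for all $t\in[\tau,L\tau]$ and $j\geq0$.
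\end{proof}

To detect buried points we use the following two results.

\begin{thm}[Tan--Yin \cite{TY96}]\label{lc}
If the Julia set of a geometrically finite rational map is connected, then it is locally connected.
\end{thm}

\begin{lem}\label{access}
Suppose that $\JJ_G$ is connected and locally connected, and that a repelling fixed point $x$ of $G$ lies on the boundary of a Fatou domain $V$. Then the Fatou set contains a periodic arc at $x$.
\end{lem}
\begin{proof}
Take a linearizing coordinate at $x$, in which $G(z)=\rho z$. Scale it so that it is defined near the closure of $\Delta=\{|z|<1\}$ and so that $\Delta$ contains neither $V$ nor $\JJ_G$. The complementary components of the locally connected continuum $\JJ_G\cup\partial\Delta$ have diameters tending to zero \cite[Chapter VI]{Why42}. Hence only finitely many components of $\Delta\setminus\JJ_G$, say $N$, reach from $\{|z|<|\rho|^{-1}\}$ to $\partial\Delta$.

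Choose $z_0\in V$ with $|z_0|<|\rho|^{-N-1}$. For $0\leq j\leq N$, a path in $V$ joins $z_0$ to the circle $|z|=|\rho|^{-j}$ from inside, so $\rho^jz_0$ lies in one of these $N$ components. Thus two of the points $\rho^jz_0$ are joined by a path in $\Delta\setminus\JJ_G$. In the torus $(\Delta\setminus\{0\})/(z\sim\rho z)$ this path becomes a loop whose lifts are not closed. Put the loop in general position and cut it at its double points. One of the resulting simple loops still has lifts that are not closed. These lifts are finitely many disjoint arcs at $x$, which lie in the Fatou set and are permuted by $G$.
\end{proof}

\subsection{Ends of algebraic curves}
This is our only substitute for the pinching and plumbing theorems.

\begin{lem}\label{ends}
Let $C$ be a quasi-projective algebraic set of dimension at most one, and let $\Phi$ be a regular map from $C$ to a projective variety $Z$. There is a finite set $Z_0\subseteq Z$ with the following property: if $f_k\in C$ and $\Phi(f_k)$ converges to a point outside $Z_0$, then a subsequence of $f_k$ converges in $C$.
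\end{lem}
\begin{proof}
Embed $C$ in a projective space $\mathbb P$. The graph of $\Phi$ has dimension at most one, so taking its closure in $\mathbb P\times Z$ adds only finitely many points. Let $Z_0$ be their projection to $Z$.
\end{proof}

\section{Proof of the Main Theorem}

Let $R$ and $\HH$ be as in Theorem \ref{main}, with $S$, $\sigma$ and $d_V$ as in Section 2.1. We fix the following data:
\begin{itemize}
\item $W\in S$ is a domain with $d_W\geq2$ whose preperiod $n\geq1$ is as large as possible, so that $W\notin\sigma(S)$;
\item $U=\sigma^nW$ is the first periodic image of $W$, $p$ is its period, and $U^-=\sigma^{p-1}U$;
\item $D\geq2$ is the degree of $R^p:U\to U$.
\end{itemize}
For maps $f$ and $f_k$ we always write $F=f^p$ and $F_k=f_k^p$.

\subsection*{Step 1: An algebraic family with two free critical orbits}
Let $\XX$ be the algebraic set of all $(f,(z_V)_{V\in S})\in\Rat_d\times\wC^S$ such that
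\begin{itemize}
\item the critical divisor of $f$ is $\sum_V(d_V-1)[z_V]$;
\item $f(z_V)=z_{\sigma V}$ for all $V\neq W,U^-$;
\item $z_W=\infty$, $z_U=1$ and $F(0)=0$.
\end{itemize}
We denote a point of $\XX$ simply by $f$, and put
\[
\lambda_f=F'(0),\qquad y_f=f^n(\infty).
\]
The $\sigma$-orbit of any $V\neq W$ avoids $W$. Either it also avoids $U^-$, and then $z_V$ has a finite orbit, or $z_V$ is eventually mapped to $z_{U^-}=f^{p-1}(1)$. This gives:

\begin{fact}\label{crit}
For $f\in\XX$, the orbit of each critical point other than $\infty$ is finite or meets the orbit of $1$.
\end{fact}

Let $\MM$ be the open subset of $\XX$ on which the following hold: $f\in\HH$; the points $z_V$ lie in distinct Fatou domains $V_f$, with $f(V_f)=(\sigma V)_f$; $0\in U_f$; and $\lambda_f\neq0$, $y_f\neq0$. For $f\in\MM$, the map $F:U_f\to U_f$ has degree $D$, and $1$ is its only critical point. Hence there is a conformal isomorphism $\phi_f:\D\to U_f\subseteq\C$ with
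\[
F\circ\phi_f=\phi_f\circ b_{\lambda_f},\qquad \phi_f(0)=0,\qquad \phi_f(c_{\lambda_f})=1 .
\]

\begin{lem}\label{param}
For all $\lambda,w\in\D^*$, the set of $f\in\MM$ with $\lambda_f=\lambda$ and $y_f=\phi_f(w)$ is nonempty and at most countable.
\end{lem}
\begin{proof}
Consider the models in which $\beta_V(z)=z^{d_V}$ for $V\neq W,U^-$, while $\beta_W$ and $\beta_{U^-}$ are such powers followed by automorphisms of $\D$. Every $f\in\MM$ has a model of this form, in which $z_V$ corresponds to $(V,0)$. The automorphism at $U^-$ can be chosen so that the return map over $U$ is conjugate to $b_\lambda$. The one at $W$ can then be chosen so that the $n$-th image of $(W,0)$ corresponds to $w$. Up to conjugacy, these two requirements leave only finitely many models, since the critical value of $\beta_W$ must be one of the finitely many preimages of $w$ over $\sigma W$.

By Theorem \ref{milnor}, these models are realized in $\HH$ by a finite, nonzero number of conjugacy classes. Each class gives a point of $\MM$ after normalization. It gives at most countably many, because $0$ is periodic and every $z_V$ lies in the grand orbit of a critical point.
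\end{proof}

\begin{lem}\label{curves}
For $\lambda\in\D^*$ and $q\geq1$, each of the sets
\[
\{f\in\MM:\lambda_f=\lambda\},\qquad \{f\in\overline{\MM}:F^q(y_f)=y_f\}
\]
lies in an algebraic subset of $\XX$ of dimension at most one. Here the closure is taken in $\XX$.
\end{lem}
\begin{proof}
Let $K_f$ be the Koenigs function of $F$ on $U_f$. The critical point $1$ has an infinite orbit, so $\kappa_f=K_f(y_f)/K_f(1)$ is a holomorphic function of $f\in\MM$. For fixed $\lambda_f$, it is a nonconstant holomorphic function of $w=\phi_f^{-1}(y_f)$ alone. By Lemma \ref{param}, the holomorphic map $(\lambda_f,\kappa_f):\MM\to\C^2$ therefore has countable fibers. So the irreducible components of $\XX$ that meet $\MM$ have dimension at most two, and those of $\{\lambda_f=\lambda\}$ that meet $\MM$ have dimension at most one. The latter cover the first set. The former cover $\overline\MM$, and the equation $F^q(y_f)=y_f$ holds identically on none of them, because it fails at every point of $\MM$.
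\end{proof}

\subsection*{Step 2: Moving a critical orbit onto a repelling cycle}
Call a pair $(q,\lambda)$, with $q\geq1$ and $\lambda\in\D^*$, \emph{good} if there are $f_k\in\MM$, $f\in\XX$ and points $x_k$ such that
\begin{equation}\label{good}
f_k\to f,\qquad x_k\in\partial U_{f_k},\qquad F_k^q(x_k)=x_k,\qquad x_k\to y_f,
\end{equation}
and $\lambda_{f_k}=\lambda$ for all $k$.

\begin{prop}\label{push}
The pair $(q,1/2)$ is good for all but finitely many $q$.
\end{prop}
\begin{proof}
Let $b=b_{1/2}$ and $c=c_{1/2}$. A point $[P:Q]$ of $\mathbb P^{2d^p+1}$ is a pair of binary forms of degree $d^p$. It determines a rational map $G=P/Q$ and the finite set $E$ of common zeros of $P$ and $Q$. Rational maps that tend to $[P:Q]$ converge to $G$ locally uniformly off $E$.

Apply Lemma \ref{ends} to the map $\Phi(f)=(F,y_f)\in\mathbb P^{2d^p+1}\times\wC$ on the first curve of Lemma \ref{curves}, with $\lambda=1/2$. Consider a point $([P:Q],y)$ of the finite set $Z_0$ for which some univalent $\phi:\D\to\C$ satisfies
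\begin{equation}\label{limit}
G\circ\phi=\phi\circ b,\qquad \phi(0)=0,\qquad\phi(c)=1 .
\end{equation}
By Lemma \ref{rays}(1), $\phi$ is unique, being a normalized Riemann map of the immediate basin of $0$, and the landing points $\xi_q$ lie in distinct cycles. Discard the finitely many $q$ for which the cycle of $\xi_q$ is parabolic or meets $E\cup\{y\}$. Do this for each such point of $Z_0$, and fix any remaining $q\geq n$.

By Lemma \ref{param}, there are $t_k\to0^+$ and $f_k\in\MM$ with $\lambda_{f_k}=1/2$ and
\[
y_{f_k}=\phi_k(\ell_q(t_k)),\qquad\text{where }\phi_k=\phi_{f_k}.
\]
By Koebe's theorem we may assume that $\phi_k$ converges to a univalent map $\phi$. We may also assume that $\Phi(f_k)\to([P:Q],y)$. Then \eqref{limit} holds. If this limit point were in $Z_0$, Lemma \ref{rays}(2) would give $y=\xi_q$, contrary to the choice of $q$. So a subsequence of $f_k$ converges to some $f\in\XX$, and $G=F$. If $\xi_q$ is repelling, then Lemma \ref{rays}(2) gives $y_f=\xi_q$, and \eqref{good} holds for the landing points $x_k$ of the rays $\phi_k\circ\ell_q$.

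It remains to exclude that $\xi_q$ is parabolic. Suppose it is. The point $1=\phi(c)$ is attracted to the cycle of $0$. By Fact \ref{crit}, the only critical point in a cycle of parabolic domains attached to $\xi_q$ is therefore $\infty$. Let $B$ be the domain containing $\infty$, and let $m$ be its period under $f$. An attracting petal at $\xi_q$ contains a periodic arc whose period under $F$ equals that of $B$. By Lemma \ref{arcs}, this period is $q$. Hence $f^{pq}(B)=B$ and $m\geq q\geq n$.

The map $f^m:B\to B$ has no critical point other than $\infty$. So the successive pullbacks of a petal, which exhaust $B$, are disks on which $f^m$ is univalent or a power map centered at $\infty$. Since $n\leq m$, it follows that
\begin{equation}\label{only}
z\in B\ \text{ and }\ f^n(z)=f^n(\infty)\quad\Longrightarrow\quad z=\infty .
\end{equation}

Now put $\psi_k(t)=\phi_k(\ell_q(t_kt))$ for $t\in\Pi$. On each compact set, for large $k$, these maps are injective and omit a fixed disk about $0$. So a subsequence converges to a map $\psi:\Pi\to\wC$ that is constant or univalent, with
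\[
\psi(1)=y_f,\qquad f^{pq}(\psi(t))=\psi(L_qt).
\]
The point $y_f\in f^n(B)$ is not periodic, so $\psi$ is univalent. Thus $f^{pq}$ is an automorphism of the domain $\Sigma=\psi(\Pi)$, and no forward image of $\Sigma$ contains a critical point of $f$. By Montel's theorem $\Sigma$ lies in the Fatou set, hence in $f^n(B)$. Then $\Sigma'=f^{pq-n}(\Sigma)$ lies in $B$, and $f^n(\Sigma')=\Sigma$ contains $f^n(\infty)$. By \eqref{only}, $\Sigma'$ contains the critical point $\infty$, a contradiction.
\end{proof}

\subsection*{Step 3: Making the attracting cycle parabolic}
Fix $q$ such that $(q,1/2)$ is good, and let $f_k$, $f$ and $x_k$ be as in \eqref{good}. We claim that $(q,\lambda)$ is good for every $\lambda\in\D^*$.

Write $\lambda=2^{-1-\varepsilon}$, so that $\operatorname{Re}\varepsilon>-1$. The quasiconformal map $z\mapsto z|z|^\varepsilon$ conjugates $z/2$ to $\lambda z$. Pull back its Beltrami coefficient by the Koenigs function of $f_k$, spread it invariantly over the basin of the cycle of $0$, and extend it by zero. Let $h_k$ be the integrating map that fixes $0,1,\infty$. Scaling the Beltrami coefficient joins $f_k$ to $h_kf_kh_k^{-1}$ through hyperbolic maps. So $h_kf_kh_k^{-1}$, with the marked points $h_k(z_V)$, lies in $\MM$, and its multiplier is $\lambda$. The dilatation of $h_k$ does not depend on $k$, so a subsequence converges uniformly to a homeomorphism $h$. Then $h_kf_kh_k^{-1}$, $hfh^{-1}$ and $h_k(x_k)$ satisfy \eqref{good}. This proves the claim.

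For each $\lambda\in\D^*$, let $g_\lambda\in\XX$ be a limit map as in \eqref{good}, with multiplier $\lambda$. All the $g_\lambda$ lie on the second curve of Lemma \ref{curves}. Apply Lemma \ref{ends} to the multiplier on this curve, and choose a root of unity $\omega\notin Z_0$ of order $s>q$. Then $g_{r_k\omega}$ converges in $\XX$ for some sequence $r_k\to1^-$. Approximating each $g_{r_k\omega}$ closely enough, we obtain new $f_k$, $f$ and $x_k$, which we keep from now on.

\begin{fact}\label{final}
There are $f_k\in\MM$, $f\in\XX$ and $x_k$ satisfying \eqref{good}, with $\lambda_{f_k}=r_k\omega$ and $r_k\to1^-$.
\end{fact}

\subsection*{Step 4: The critical point is buried}
Put $x=y_f$, a fixed point of $F^q$. Since $\omega^q\neq1$, each point in the orbit of $0$ is a simple fixed point of $F^q$. Hence the distinct fixed points $0,f_k(0),\dots,f_k^{p-1}(0),x_k$ of $F_k^q$ have distinct limits. So $0$ is a parabolic point of $f$ of exact period $p$, and $x$ is not in its cycle.

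The orbit of $\infty$ is finite. By Fact \ref{crit}, all infinite critical orbits meet the orbit of $1$, so they are all attracted by one cycle of parabolic domains. Consequently:
\begin{itemize}
\item $f$ is geometrically finite and not hyperbolic, and thus $f\in\partial\HH$;
\item there is only one cycle of parabolic domains, so $F$ has exactly $s$ attracting petals at $0$, and these domains have period $s$ under $F$;
\item all other periodic Fatou domains and nonrepelling cycles are superattracting.
\end{itemize}
In particular $x$, being a limit of repelling fixed points of $F_k^q$, is repelling.

The following lemma is a special case of McMullen's theorem on radial convergence \cite{McM00}. We include the short proof.

\begin{lem}\label{radial}
Each compact subset of the Fatou set of $f$ lies in the Fatou set of $f_k$ for all large $k$.
\end{lem}
\begin{proof}
Only the parabolic basin needs an argument. Since $\omega^j\neq1$ for $0<j<s$, the terms $z^2,\dots,z^s$ can be removed by polynomial changes of coordinate that depend continuously on the map. This gives
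\[
F_k(z)=r_k\omega z\,\bigl(1+a_kz^s+O(z^{s+1})\bigr)
\]
uniformly in $k$, with $a_k\to a$. Here $a\neq0$ because $F$ has exactly $s$ petals. In terms of $u=-1/(saz^s)$, the map $F_k$ acts by
\[
u\mapsto r_k^{-s}\bigl(u+a_k/a+O(|u|^{-1/s})\bigr).
\]
As $r_k^{-s}>1$, there is $M$ such that, for all large $k$, the region $\{\operatorname{Re}u>M\}$ is mapped into itself by $F_k$. So it lies in the Fatou set of $f_k$. Every $f$-orbit in the parabolic basin enters the corresponding region for $f$, and the lemma follows.
\end{proof}

Repelling cycles persist and are dense in $\JJ_f$, so Lemma \ref{radial} shows that $\JJ_{f_k}\to\JJ_f$ in the Hausdorff metric. Hence $\JJ_f$ is connected. By Theorem \ref{lc} it is locally connected.

Suppose that $x$ lies on the boundary of a Fatou domain. By Lemma \ref{access}, some Fatou domain $V$ contains an arc $\Gamma$ at $x$ that is periodic under $F^q$, say of period $N$. In linearizing coordinates, which depend continuously on the map, $F^q$ near $x$ and $F_k^q$ near $x_k$ are $z\mapsto\rho z$ and $z\mapsto\rho_kz$, with $\rho_k\to\rho$. They are conjugate by $H_k(z)=z|z|^{\varepsilon_k}$ for suitable $\varepsilon_k\to0$. So $\Gamma_k=H_k(\Gamma)$ is an arc at $x_k$ of period $N$ under $F_k^q$. For large $k$, Lemma \ref{radial} places a compact fundamental piece of $\Gamma_k$ in the Fatou set of $f_k$, and invariance then places all of $\Gamma_k$ there.

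We now use that $\JJ_{f_k}$ is a carpet. First, $\partial U_{f_k}$ is a Jordan curve on which $F_k^q$ preserves the orientation, so it contains an arc at $x_k$ of period one. Lemma \ref{arcs} gives $N=1$, and thus $F^q(V)=V$. Since $q<s$, the domain $V$ is not parabolic, so it is superattracting. Therefore, for large $k$, the arc $\Gamma_k$ lies in the basin of an attracting cycle of $f_k$ other than that of $0$. Second, $U_{f_k}$ is the only Fatou domain of $f_k$ whose closure contains $x_k$, so $\Gamma_k\subseteq U_{f_k}$. This is a contradiction.

Hence $x=f^n(\infty)$ is buried. Since $f^n$ maps boundaries of Fatou domains into boundaries of Fatou domains, the critical point $\infty$ of the geometrically finite map $f\in\partial\HH$ is buried as well. This proves Theorem \ref{main}. \qed

\end{document}
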